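\documentclass[leqno,letterpaper]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed}

\def\qed{\hfill$\Box$\medskip}
\def\R{{\mathbb R}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\T{{\cal T}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}

\title{On the Motzkin--Schmidt problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the pigeonhole principle, any $n$ points in the $d$-dimensional
unit cube include $d+1$ points in a slab of width $O(1/n)$. We show
that for every sufficiently large fixed $d$ the width can be reduced
to $O(n^{-1.846})$. We also show that for every $r$, if $d$ is large
enough, then some $d+r$ of the points lie within distance
$O(n^{-1.693})$ of a flat of codimension $r$. For this problem the
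pigeonhole principle gives only $O(n^{-1/r})$.
\end{abstract}

\section{Introduction\label{sec:intro}}

How close to a line must some three of $n$ points in the unit square
come? Cutting the square into parallel strips shows that three of the
points lie in a strip of width $O(1/n)$. Motzkin and Schmidt
conjectured that width $o(1/n)$ is always enough, and Beck~\cite{Beck}
confirmed this for a class of uniformly distributed sets. The question
makes sense in every dimension. Let $w_d(n)$ be the smallest $w$ such
that any $n$ points in $[0,1]^d$ include $d+1$ points between two
parallel hyperplanes at distance $w$. For fixed $d$ we have
$$\Omega(n^{-d})\leq w_d(n)\leq O(n^{-1}).$$
The upper bound is again the pigeonhole principle. The lower bound
comes from the points $(i,i^2,\ldots,i^d)/p$, reduced modulo $1$, for
a prime $p$ between $n$ and $2n$: any $d+1$ of them span a simplex of
volume at least $p^{-d}/d!$.

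Much more is known about Heilbronn's problem, where the width is
replaced by the area. After work of Roth, of Schmidt, and of Koml\'os,
Pintz, and Szemer\'edi, it was shown by Cohen, Pohoata, and
Zakharov~\cite{CPZ} that $n$ points in the unit square span a triangle
of area at most $n^{-7/6+o(1)}$. The incidence estimate behind this
result has the best possible exponent, as Pohoata~\cite{Poh} has
shown. A lower bound of the form $n^{-2+\eta}$ for Heilbronn's problem
was recently obtained in~\cite{OAI}.

In high dimensions, the closest earlier work is that of
Zakharov~\cite{Zak}, who proved that $n$ points in $[0,1]^d$ span a
simplex of volume at most $n^{-\log d+O(1)}$. He finds nearby points by
the pigeonhole principle, projects along them, and repeats. The volume
is then a product of many moderately small distances, and so the
simplex is not guaranteed to be thin in any one direction. We know of
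no published bound $w_d(n)=O(n^{-1-c})$ with $c>0$, in any dimension.

We prove bounds of this form, with a large constant $c$, in all
sufficiently high dimensions. Our first theorem applies to flats of
any fixed codimension, and its exponent does not depend on the
codimension.

\begin{theorem}\label{thm:flat}
For every $\eps>0$ and every integer $r\geq 1$, there is a $d_0$ such
that the following holds for each fixed $d\geq d_0$. Among any $n$
points in $[0,1]^d$, there are $d+r$ points within distance
$$O\left(n^{-1-\ln 2+\eps}\right)$$
of a common $(d-r)$-dimensional affine subspace.
\end{theorem}

Here $1+\ln 2=1.6931\ldots$, whereas subdividing the cube along $r$
coordinates gives the exponent $1/r$. For $d+1$ points and a
hyperplane, an additional step leads to a larger exponent.

\begin{theorem}\label{thm:slab}
For every $\eps>0$, there is a $d_0$ such that for each fixed
$d\geq d_0$,
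$$w_d(n)=O\left(n^{-\frac{3+\ln 2}{2}+\eps}\right).$$
In particular, $w_d(n)=O(n^{-1.846})$ if $d$ is sufficiently large.
\end{theorem}

Thus the analogue of the Motzkin--Schmidt conjecture holds, with a
polynomial saving, in all large dimensions. The values of $d_0$ that
we obtain are enormous, and our method says nothing about the plane.
We also do not determine the order of $w_d(n)$; in particular, we do
not know whether its exponent is unbounded as $d\to\infty$.

Both proofs work with vectors, and raise the exponent in small steps.
Suppose that some exponent $\alpha$ has been reached. By projecting
along suitable vectors, as in~\cite{Zak}, we obtain a whole basis of
vectors of length $O(n^{-\alpha})$. If a sparse combination of the
other vectors is nearly parallel to the span of part of this basis,
then the two small quantities multiply, and the exponent grows. If
there is no such combination, then sparse combinations keep their
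lengths in a space of very low dimension, and there the pigeonhole
principle can be applied repeatedly.

Section~\ref{sec:comp} deals with this second case.
Theorems~\ref{thm:flat} and~\ref{thm:slab} are proved in
Sections~\ref{sec:flat} and~\ref{sec:slab}, respectively.

\section{Near dependencies in compressible families\label{sec:comp}}

Let $\A=(a_x)_{x\in X}$ be a finite family of vectors in a Euclidean
space. For $z\in\R^X$ we write $Az=\sum_x z_xa_x$, and we call $z$
{\em $t$-sparse} if it has at most $t$ nonzero coordinates. For
$S\subset X$, let $\langle S\rangle$ be the linear span of the vectors
$a_x$, $x\in S$. The {\em contraction} $\A/S$ consists of the
orthogonal projections of the vectors $a_x$, $x\notin S$, to
$\langle S\rangle^\perp$. The distance from the vector indexed by $x$
to the span of $S'$ in $\A/S$ equals
$\dist(a_x,\langle S\cup S'\rangle)$.

Let $L\geq 1$, and let $c\geq 0$ and $s\geq 1$ be integers. We say
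that $\A$ is {\em $(L,c,s)$-compressible} if any $s$ or fewer of its
vectors are linearly independent, and for each $1\leq t\leq s$ there is
an orthogonal projection $\pi_t$ of rank at most $t+c$ such that
\begin{equation}\label{eq:comp}
\|Az\|\leq L\,\|\pi_tAz\| \qquad\mbox{for every $t$-sparse $z$.}
\end{equation}

\begin{lemma}\label{lem:contract}
If $\A$ is $(L,c,s)$-compressible and $|S|<s$, then $\A/S$ is
$(L,c,s-|S|)$-compressible.
\end{lemma}

\begin{proof}
The condition on independence is clear. Let $t\leq s-|S|$,
$E=\langle S\rangle$, and $\pi=\pi_{t+|S|}$, and let $V$ be the range
of $\pi$. By (\ref{eq:comp}), $\pi E$ has dimension $|S|$. Its
orthogonal complement in $V$ is $V\cap E^\perp$, which therefore has
dimension at most $t+c$. If $\pi'$ is the orthogonal projection to
$V\cap E^\perp$, then every $t$-sparse $z$ satisfies
$$\|\pi'Az\|=\min_{e\in E}\|\pi(Az+e)\|\geq L^{-1}\dist(Az,E).$$
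This is (\ref{eq:comp}) for $\A/S$.
\end{proof}

Suppose that we are given pairwise disjoint $b$-element subsets of
$X$, called {\em blocks}, each with a distinguished element, called
its {\em leader}. For a set $T$ of blocks, let $X(T)$ be their union.
We say that $T$ is {\em $\sigma$-dependent} if
$$\dist\left(a_x,\langle X(T)\setminus\{x\}\rangle\right)\leq\sigma
\qquad\mbox{for every leader $x\in X(T)$.}$$
We will use $b=1$ for Theorem~\ref{thm:flat} and $b=2$ for
Theorem~\ref{thm:slab}. When $b=1$, a single block is
$\sigma$-dependent if its vector has length at most $\sigma$.

The next lemma turns many dependent sets into fewer, more strongly
dependent sets. As in the sphere packing bound for codes, we find two
sparse combinations that nearly coincide, and subtract them. The idea
of subtracting repeatedly is familiar from the differencing method of
Karmarkar and Karp~\cite{KK}. In this section, the implied constants
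and the meaning of ``large'' never depend on $L$, on $\sigma$, or on
the family.

\begin{lemma}\label{lem:step}
Fix $0<g<\theta\leq 1$, $0<\xi<1$, and integers $b,t\geq 1$ and
$c\geq 0$ with $t\geq c/\xi$, and let $N$ be large. Let $\A$ be an
$(L,c,2bt)$-compressible family with at most $N$ blocks, in which at
least $N^{\theta t}$ sets of $t$ blocks are $\sigma$-dependent. Then
there is a set $U$ of blocks with $t-|U|\geq(\theta-g)t$ such that in
$\A/X(U)$ at least $N^{\theta't'}$ sets of $t'$ blocks are
$\sigma'$-dependent, where
$$t'=2(t-|U|),\quad
\theta'=\min\left(\theta-\frac g2,\ \frac{\theta-g}{1-g}\right),\quad
\sigma'=O\left(\sigma LN^{-(1-\xi)g/b}\right).$$
\end{lemma}

\begin{proof}
Let $\T$ be the collection of $\sigma$-dependent sets of $t$ blocks,
and put $M=|\T|$ and $\delta=N^{-(1-\xi)g/b}$. Let $\pi=\pi_{2bt}$. Its
range $V$ has some dimension $R\leq 2bt+c$.

Consider $T\in\T$. The map $z\mapsto\pi Az$ is injective on
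$\R^{X(T)}$, so its image $W_T\subset V$ has dimension $bt$, and each
coordinate $z_x$ is a linear functional on $W_T$. If $x\in X(T)$ is a
leader, then there is a $z\in\R^{X(T)}$ with $z_x=1$ and
$\|\pi Az\|\leq\|Az\|\leq\sigma$. Hence this functional has norm at
least $1/\sigma$. Let $G_T$ be the set of points in the unit ball of
$W_T$ at which
\begin{equation}\label{eq:large}
|z_x|\geq\kappa/\sigma\qquad\mbox{for all $t$ leaders $x\in X(T)$.}
\end{equation}
We choose $\kappa=\kappa(b,t)>0$ so small that $G_T$ occupies at least
half of the volume of that ball. Let $H_T$ be the Minkowski sum of
$G_T$ and the ball of radius $\delta$ in $V\cap W_T^\perp$. Then $H_T$
has volume $\Theta(\delta^{R-bt})$, and it lies in the ball of radius
$2$ in $V$.

Call an ordered pair $(T,T')\in\T^2$ {\em close} if $H_T$ meets
$H_{T'}$. By the Cauchy--Schwarz inequality,
$$\sum_{T,T'}{\rm vol}(H_T\cap H_{T'})
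=\Omega\Bigl(\Bigl(\sum_T{\rm vol}(H_T)\Bigr)^2\Bigr)
=\Omega\left(M^2\delta^{2(R-bt)}\right).$$
Each term on the left is $O(\delta^{R-bt})$. Since
$R-bt\leq bt+c\leq(1+\xi)bt$, the number of close pairs is at least
\begin{equation}\label{eq:pairs}
\Omega\left(M^2\delta^{R-bt}\right)\geq
\Omega\left(M^2N^{-(1-\xi^2)gt}\right).
\end{equation}

For a close pair $(T,T')$, there are $z\in\R^{X(T)}$ and
$z'\in\R^{X(T')}$, each satisfying (\ref{eq:large}) for its own set,
such that $\|\pi A(z-z')\|\leq 2\delta$. The vector $z-z'$ is
$2bt$-sparse, so $\|A(z-z')\|\leq 2L\delta$. At the leader of any
block of the symmetric difference $T\triangle T'$, the coordinate of
$z-z'$ has absolute value at least $\kappa/\sigma$. Dividing by this
coordinate, we see that $T\triangle T'$ is $\sigma'$-dependent in
$\A/X(T\cap T')$, where $\sigma'=2L\delta\sigma/\kappa$.

It remains to find many close pairs with a common intersection. For a
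set $U$ of at most $t$ blocks, let $p(U)$ be the number of close pairs
with $T\cap T'=U$, and let $\deg(U)$ be the number of sets in $\T$
that contain $U$. Put $Q=4^tM^2N^{-gt}$. Since
$\sum_U\deg(U)=2^tM$, the sets $U$ with $p(U)<\deg(U)Q/M$ account for
at most $2^tQ$ close pairs. Those with $p(U)<QN^{-|U|}$ account for at
most $(t+1)Q$ close pairs. By (\ref{eq:pairs}), there are more than
$(2^t+t+1)Q$ close pairs when $N$ is large. So some $U$ satisfies
$$p(U)\geq\deg(U)\,\frac QM\qquad\mbox{and}\qquad p(U)\geq QN^{-|U|}.$$
As $0<p(U)\leq\deg(U)^2$, the first inequality gives
$$N^{t-|U|}\geq\deg(U)\geq Q/M\geq 4^tN^{(\theta-g)t}.$$
Thus $t-|U|\geq(\theta-g)t$, and also $p(U)\geq(Q/M)^2$. A set of $t'$
blocks is the symmetric difference of at most $4^t$ pairs with
intersection $U$. Writing $y=|U|/t$, we obtain at least $N^{f(y)t'}$
distinct symmetric differences, where
$$f(y)=\frac{\max(2\theta-2g,\ 2\theta-g-y)}{2(1-y)}.$$
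On $[0,g]$ the function $f$ is a ratio of two linear functions, hence
monotone, and on $[g,1)$ it is increasing. Therefore
$f(y)\geq\min(f(0),f(g))=\theta'$.
\end{proof}

From now on we write
$$\lambda=1+\ln 2.$$
It is essential in the following lemma that $J$ does not depend on $c$.

\begin{lemma}\label{lem:key}
For every $\eps>0$ there is an integer $J\geq 2$, and for all
$b\geq 1$ and $c\geq 0$ there is an integer $s=s(\eps,b,c)\geq 2$, such
that the following holds for large $N$. If an $(L,c,s)$-compressible
family has $N$ blocks of size $b$, each of which is $\sigma$-dependent
by itself, then one of its vectors lies within distance
$$O\left(\sigma L^JN^{-(\lambda-\eps)/b}\right)$$
of the span of at most $s-1$ others.
\end{lemma}

\begin{proof}
Put $h=1-2^{-1/J}$. Since $(J-1)h\to\ln 2$ as $J\to\infty$, we can
choose $J\geq 2$ and $0<\xi<1$, depending only on $\eps$, such that
\begin{equation}\label{eq:total}
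(1-\xi)\left(1-\xi+(J-1)h\right)\geq\lambda-\eps.
\end{equation}
We apply Lemma~\ref{lem:step} $J$ times, with the parameters
$$\theta_1=1-\frac\xi2,\quad g_1=1-\xi,\qquad
\theta_j=1-\frac{(1-h)^{2-j}}2,\quad g_j=h\quad(j\geq 2).$$
In the first application, $\theta'=1/2=\theta_2$. For $2\leq j\leq J$
we have $2h-h^2=\theta_J\leq\theta_j\leq 1/2$. Since
$\theta_j\leq 1/2$, the second term in the definition of $\theta'$ is
the smaller one, and so
$$\theta'=\frac{\theta_j-h}{1-h}=\theta_{j+1}.$$
In every application, $\theta_j-g_j\geq\mu$, where
$\mu=\min(\xi/2,\,h-h^2)>0$.

Choose a positive integer $t_1\geq c/(\xi\mu^J)$, and let
$s=2^Jbt_1$. At the start, every set of $t_1$ blocks is
$\sigma$-dependent, and there are ${N\choose t_1}\geq N^{\theta_1t_1}$
such sets. Suppose that before the $j$-th application we have
contracted $u_j$ blocks, and the dependent sets consist of $t_j$
blocks. Lemma~\ref{lem:step} gives, by induction,
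$$t_j\geq\mu^{j-1}t_1\geq c/\xi\qquad\mbox{and}\qquad
u_j+t_j\leq 2^{j-1}t_1.$$
In particular $b(u_j+2t_j)\leq s$ for $j\leq J$, so the current
contraction is $(L,c,2bt_j)$-compressible by Lemma~\ref{lem:contract}.
Hence the $j$-th application is justified. The numbers $t_j$ are at
most $s$, so all constants depend only on $\eps$, $b$, and $c$.

At the end we have a nonempty set of blocks which, by
(\ref{eq:total}), is $O(\sigma L^JN^{-(\lambda-\eps)/b})$-dependent in
the final contraction. Together with the contracted blocks, it
contains at most $s$ vectors. Any one of its leaders has the required
property.
\end{proof}

\section{Proof of Theorem~\ref{thm:flat}\label{sec:flat}}

An {\em $(n,D)$-family} is a family of $n$ vectors in the unit ball of
a $D$-dimensional Euclidean space, any $D$ of which are linearly
independent. Throughout, $n$ is large and all other parameters are
fixed; implied constants may depend on these parameters but not on the
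family. For an $(n,D)$-family $\A$ and $1\leq k\leq D$, let
$$\rho_k(\A)=\min\left\{\dist(a_x,\langle S\rangle):\
|S|=D-k,\ x\notin S\right\}.$$
Allowing $|S|\leq D-k$ does not change the minimum. Contracting $m<D$
vectors gives an $(n-m,D-m)$-family. If $\B$ is a subfamily of a
contraction of $\A$, then
\begin{equation}\label{eq:mono}
\rho_k(\A)\leq\rho_k(\B)
\end{equation}
whenever the right side is defined.

Let $\alpha\geq 0$ and $0<\beta\leq\infty$. We call the pair
$(\alpha,\beta)$ {\em admissible} if for every $k\geq 1$ there is a
$D\geq k$ such that every $(n,D)$-family $\A$ satisfies
$$\rho_k(\A)=O(n^{-\alpha})\qquad\mbox{or}\qquad
\rho_1(\A)=O(n^{-\beta}).$$
For $\beta=\infty$, the second alternative is omitted, here and below.
Finite values of $\beta$ are needed only in Section~\ref{sec:slab}. By
(\ref{eq:mono}), if a dimension $D$ works for $k$, then so does every
larger dimension. The pair $(0,\beta)$ is always admissible.

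\begin{lemma}\label{lem:short}
Let $(\alpha,\beta)$ be admissible, let $k,m\geq 1$, and let $D$ be
sufficiently large. Then for every $(n,D)$-family $\A$, either
$\rho_1(\A)=O(n^{-\beta})$, or there is a set $S$ of $D-k$ vectors such
that $\A/S$ contains $m$ vectors of length $O(n^{-\alpha})$.
\end{lemma}

\begin{proof}
For $m=1$ this is the definition. Let $m>1$, and let $D'$ be a
dimension that works for $k$ and $m-1$. Apply the definition with $D'$
in place of $k$. Unless $\rho_1(\A)=O(n^{-\beta})$, we find a set $S_1$
of $D-D'$ vectors and a vector of length $O(n^{-\alpha})$ in $\A/S_1$.
Set this vector aside, and apply the induction hypothesis to the rest
of $\A/S_1$. The first alternative passes to $\A$ by (\ref{eq:mono}).
The second gives a set $S_2$ of $D'-k$ vectors and $m-1$ further short
vectors. Contraction does not increase lengths, so we may take
$S=S_1\cup S_2$.
\end{proof}

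The next lemma is the dichotomy described in the introduction.

\begin{lemma}\label{lem:dich}
Let $\B$ be an $(n,D)$-family that contains vectors $e_1,\ldots,e_D$
of length at most $\tau$, and let $\B'$ consist of its other vectors.
If $L\geq 2$, $c\geq 0$, and $1\leq s\leq D-c$, then either
$$\rho_{c+1}(\B)\leq\frac{2D\tau}{L},$$
or $\B'$ is $(L,c,s)$-compressible.
\end{lemma}

\begin{proof}
For $1\leq t\leq s$, let $\pi_t$ be the orthogonal projection whose
kernel is spanned by the vectors $e_j$, $j>t+c$. It has rank $t+c$. If
$\B'$ is not compressible, then for some $t$ there is a linear
combination $v$ of at most $t$ vectors of $\B'$ with
$\|\pi_tv\|<\|v\|/L$. We may assume that $\|v\|=1$. Write
\begin{equation}\label{eq:split}
v=\pi_tv+\sum_{j>t+c}y_je_j.
\end{equation}
The sum has length at least $1/2$, so $|y_i|\geq 1/(2D\tau)$ for some
$i>t+c$. Dividing (\ref{eq:split}) by $y_i$ shows that $e_i$ is within
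distance $2D\tau/L$ of the span of $v$ and the other vectors $e_j$,
$j>t+c$. This subspace is contained in the span of at most
$t+(D-t-c-1)=D-(c+1)$ vectors of $\B$ other than $e_i$.
\end{proof}

We now show that $(\alpha,\infty)$ is admissible for every
$\alpha<\lambda$. Fix a small $\eps>0$, take $J$ from
Lemma~\ref{lem:key}, and put $\eta=\eps/J$. We claim that if
$(\alpha,\infty)$ is admissible, then so is $(\alpha',\infty)$, where
$$\alpha'=\min(\alpha+\eta,\ \lambda-2\eps).$$
Given $k\geq 1$, let $c=k-1$, $s=s(\eps,1,c)$, and $D=s+c$. By
Lemma~\ref{lem:short}, if $D^*$ is sufficiently large, then every
$(n,D^*)$-family $\A$ has a $D$-dimensional contraction $\B$ that
contains $D$ vectors of length $O(n^{-\alpha})$. We apply
Lemma~\ref{lem:dich} with $L=n^\eta$.

In the first case of that lemma, $\rho_k(\B)=O(n^{-\alpha-\eta})$. In
the second case, the remaining $n-O(1)$ vectors of $\B$ form an
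$(n^\eta,c,s)$-compressible family. Each of them is a $1$-dependent
block of size $1$. Since $s-1=D-k$, Lemma~\ref{lem:key} gives
$$\rho_k(\B)=O\left(n^{J\eta-\lambda+\eps}\right)
=O\left(n^{-\lambda+2\eps}\right).$$
In both cases $\rho_k(\A)=O(n^{-\alpha'})$ by (\ref{eq:mono}), which
proves the claim. Starting from $\alpha=0$, we conclude after finitely
many steps that $(\lambda-2\eps,\infty)$ is admissible.

Finally, let $P$ be a set of $n$ points in $[0,1]^d$. Our constants do
not depend on $P$, so by perturbing the points and passing to a limit
we may assume that any $d+1$ of them are affinely independent. Then
the vectors
$$a_p=\frac{(p,1)}{\sqrt{d+1}},\qquad p\in P,$$
form an $(n,d+1)$-family. If $F$ is the affine hull of a nonempty set
$S\subset P$, then
\begin{equation}\label{eq:affine}
\dist(p,F)\leq(d+1)\,\dist(a_p,\langle S\rangle).
\end{equation}
Indeed, suppose that $p\notin F$, let $u$ be the unit vector that
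points to $p$ from the nearest point of $F$, and let $q\in S$. The
vector $(u,-u\cdot q)$ is orthogonal to $\langle S\rangle$ and has
length at most $\sqrt{d+1}$, and its inner product with $a_p$ is
$\dist(p,F)/\sqrt{d+1}$.

For large $d$, apply Lemma~\ref{lem:short} with $k=r$ and $m=2r-1$. We
obtain a set $S$ of $d+1-r$ points, which spans a $(d-r)$-dimensional
affine subspace $F$. By (\ref{eq:affine}), another $2r-1$ points lie
within distance $O(n^{-\lambda+2\eps})$ of $F$. These are $d+r$ points
in all. As $\eps$ was arbitrary, Theorem~\ref{thm:flat} follows.
\qed

\section{Proof of Theorem~\ref{thm:slab}\label{sec:slab}}

Fix $0<\beta<1+\lambda/2=(3+\ln 2)/2$, and define $\eps>0$ by
$$\beta+2\eps=1+\frac\lambda2.$$
Take $J$ from Lemma~\ref{lem:key} for this $\eps$, and put
$\eta=\eps/(2J)$. We claim that if $(\alpha,\beta)$ is admissible and
$\alpha<\beta$, then $(\alpha+\eta,\beta)$ is admissible.

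Given $k\geq 1$, let $c=k-1$, $s=s(\eps,2,c)$, and $D=s+c$. Let $\A$ be
an $(n,D^*)$-family, where $D^*$ is sufficiently large. By
Lemma~\ref{lem:short}, either $\rho_1(\A)=O(n^{-\beta})$ and we are
done, or $\A$ has a $D$-dimensional contraction $\B$ that contains $D$
vectors of length $O(n^{-\alpha})$. Let $\B'$ consist of the other
$n-O(1)$ vectors of $\B$. We distinguish three cases.

\smallskip

{\bf Case 1: $\B'$ is not $(n^{\beta-\alpha},0,2)$-compressible.}
Then Lemma~\ref{lem:dich} gives $\rho_1(\B)=O(n^{-\beta})$.

\smallskip

{\bf Case 2: $\B'$ is not $(n^\eta,c,s)$-compressible.}
Then Lemma~\ref{lem:dich} gives $\rho_k(\B)=O(n^{-\alpha-\eta})$.

\smallskip

{\bf Case 3: $\B'$ is compressible in both senses.}
There is an orthogonal projection $\pi$ of rank at most $2$ such that
\begin{equation}\label{eq:plane}
\|v\|\leq n^{\beta-\alpha}\|\pi v\|
\end{equation}
for every linear combination $v$ of two vectors of $\B'$. In
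particular, the images of the vectors of $\B'$ are nonzero. Sort the
lines spanned by these images by their angle, and pair the first with
the second, the third with the fourth, and so on. The angles within the
pairs add up to at most a straight angle. Hence we find $N=\Theta(n)$
disjoint pairs $\{a,a'\}$ in $\B'$ whose lines make an angle
$O(1/n)$.

For each such pair there is a real number $y$ with
$\|\pi(a-ya')\|=O(1/n)$, since $\|a\|\leq 1$. By (\ref{eq:plane}), the
block $\{a,a'\}$ with leader $a$ is $\sigma$-dependent for
$$\sigma=O\left(n^{\beta-\alpha-1}\right).$$
We apply Lemma~\ref{lem:key} to these blocks, with $b=2$ and
$L=n^\eta$. Since $s-1=D-k$, we obtain
$$\rho_k(\B)=O\left(n^{\beta-\alpha-1}\cdot n^{\eps/2}\cdot
n^{-(\lambda-\eps)/2}\right)=O\left(n^{-\alpha-\eps}\right)
\leq O\left(n^{-\alpha-\eta}\right).$$

\smallskip

In each case the bound passes to $\A$ by (\ref{eq:mono}), and the claim
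follows. Starting from $\alpha=0$, we reach an admissible pair
$(\alpha,\beta)$ with $\alpha\geq\beta$ after finitely many steps.
Taking $k=1$ in the definition, we see that every $(n,D)$-family $\A$
satisfies $\rho_1(\A)=O(n^{-\beta})$ once $D$ is sufficiently large.

We apply this to the vectors $a_p$ of Section~\ref{sec:flat}, with
$D=d+1$. By (\ref{eq:affine}), some point of $P$ lies within distance
$O(n^{-\beta})$ of the hyperplane spanned by $d$ others. These $d+1$
points lie in a slab of width $O(n^{-\beta})$. Since $\beta$ can be
taken arbitrarily close to $(3+\ln 2)/2$, Theorem~\ref{thm:slab} is
proved.
\qed

\begin{thebibliography}{9}

\bibitem{Beck}
J.~Beck, Almost collinear triples among $N$ points on the plane, in
{\em A Tribute to Paul Erd\H os}, Cambridge University Press, 1990,
pp.~39--57.

\bibitem{CPZ}
A.~Cohen, C.~Pohoata, and D.~Zakharov, Lower bounds for incidences,
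{\em Invent. Math.} {\bf 240} (2025).

\bibitem{KK}
N.~Karmarkar and R.~M.~Karp, {\em The differencing method of set
partitioning}, Technical report, Computer Science Division, University
of California, Berkeley, 1982.

\bibitem{OAI}
OpenAI, A power improvement in the Heilbronn triangle lower bound,
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Poh}
C.~Pohoata, The sharp exponent for the minimal distance problem,
preprint, 2026, arXiv:2607.20422.

\bibitem{Zak}
D.~Zakharov, Heilbronn triangle-type problems in higher dimensions,
2022, arXiv:2211.15715.

\end{thebibliography}

\end{document}
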